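# An index criterion for the maximal and atomic characterizations of Hardy spaces built on function lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yan, He, Yang and Yuan characterized the Hardy space associated with a ball quasi-Banach function space $Y$ on a space of homogeneous type. They assumed a vector-valued maximal inequality, convexity, and a maximal inequality on an associate space. We replace these hypotheses by a numerical condition $\alpha(Y)<\beta$, where $\beta$ is the Hölder exponent of the test functions. If $1\notin Y$, this condition gives the radial, non-tangential and $L^\infty$-atomic characterizations. On uniformly perfect spaces it is also necessary for each of them. We determine exactly when $L^q$-atoms can be used there, and we extend the duality theorem.

## 1. Introduction

### 1.1. Setting

We use the setting of [YHYY]. Thus $(X,\rho,\mu)$ is an unbounded space of homogeneous type with quasi-triangle constant $A_0$. Balls are open, $\mu$ is Borel regular, points are null, and $\mu(tD)\le Ct^\omega\mu(D)$ for all $\rho$-balls $D$ and $t\ge1$. The Hardy–Littlewood maximal operator is $M$.

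Throughout, $Y$ is a ball quasi-Banach function space: a quasi-Banach lattice of measurable functions which contains the indicators of balls and has the Fatou property. We write $\|g\|_{Y^{1/p}}=\||g|^{1/p}\|_Y^p$.

Fix $\delta,\eta\in(0,1)$ and kernels $P_k$, $k\in\mathbb Z$, with integral $1$ in each variable, such that for every $N$
$$|P_k(x,y)|\le C_N\frac{(1+\rho(x,y)/\delta^k)^{-N}}{\mu(B_\rho(x,\delta^k))}.$$
For $\rho(x,x')\le\delta^k$, the differences $P_k(x,y)-P_k(x',y)$ and $P_k(y,x)-P_k(y,x')$ must satisfy the same bound with the extra factor $(\rho(x,x')/\delta^k)^\eta$. The approximations of the identity in [YHYY] have these properties.

Fix $\beta,\gamma\in(0,\eta)$. With $R=r+\rho(x,y)$, let $\|h\|_{\mathcal G(x,r)}$ be the least $C$ such that
$$|h(y)|\le \frac{C(r/R)^\gamma}{\mu(B_\rho(x,R))},\qquad |h(y)-h(y')|\le\Big(\frac{\rho(y,y')}R\Big)^\beta\frac{C(r/R)^\gamma}{\mu(B_\rho(x,R))}$$
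whenever $\rho(y,y')\le R/(2A_0)$. Let $\mathcal G_0$ be the closure, in $\|\cdot\|_{\mathcal G(x_0,1)}$, of the functions satisfying such bounds with $\beta=\gamma=\eta$. For $f\in\mathcal G_0'$ and $\nu>0$ put $P_kf(x)=\langle f,P_k(x,\cdot)\rangle$ and
$$\mathcal M^+f(x)=\sup_k|P_kf(x)|,\qquad \mathcal M_\nu f(x)=\sup_k\sup_{\rho(x,y)<\nu\delta^k}|P_kf(y)|,$$
$$f^*(x)=\sup\{|\langle f,h\rangle|:h\in\mathcal G_0,\ \|h\|_{\mathcal G(x,r)}\le1\text{ for some }r>0\}.$$
Then $\mathcal M^+f\le\mathcal M_\nu f\lesssim f^*$. The $Y$-quasi-norms of these functions define $H_Y^+$, $H_Y^\nu$ and $H_Y^*$. Equalities of spaces always include equivalence of quasi-norms.

Let $1<q\le\infty$ and $0<\theta\le1$. A *$q$-family* consists of countably many $\rho$-balls $D_i$, numbers $\lambda_i\ge0$, and functions $a_i$ vanishing off $D_i$ with $\|a_i\|_{L^q}\le\lambda_i\mu(D_i)^{1/q}$. It is *atomic* if every $a_i$ has integral zero. Its size is
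$$\Lambda_\theta=\Big\|\Big(\sum_i\lambda_i^\theta\mathbf 1_{D_i^\sharp}\Big)^{1/\theta}\Big\|_Y,\qquad D^\sharp=2A_0D.$$
The space $H_Y^{q,\theta}$ consists of the sums $\sum a_i$ in $\mathcal G_0'$ of atomic $q$-families of finite size, with quasi-norm $\inf\Lambda_\theta$. In [YHYY] the size is defined with $D_i$ in place of $D_i^\sharp$. Under the hypotheses of that paper the two sizes are equivalent (Corollary C).

### 1.2. Known results

Sawano, Ho, Yang and Yang [SHYY] developed this theory on $\mathbb R^n$. It was extended to $X$ in [YHYY], building on the case $Y=L^p$ in [HHLLYY]. The hypotheses are:

- **(FS)** For some $p_->0$, the $\ell^r$-valued Fefferman–Stein inequality for $M$ holds on $Y^{1/p}$ for all $0<p<p_-$ and $1<r<\infty$.
- **(AS)** For some $\theta_0<\min(p_-,1)$ and $p_0>\theta_0$, the space $Y^{1/\theta_0}$ is a ball Banach function space, and $g\mapsto M(|g|^s)^{1/s}$, with $s=(p_0/\theta_0)'$, is bounded on its associate space.

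Under both hypotheses, [YHYY, Theorem 4.19] gives $H_Y^*=H_Y^{q,\theta}$ for $q>\max(p_0,1)$, $\theta\le\theta_0$ and $\beta,\gamma>\omega(1/\theta_0-1)$. Theorem 6.6 there identifies the dual when $Y$ also has an absolutely continuous quasi-norm. The maximal characterizations, Theorem 3.14 there, assume that $M$ is bounded on suitable spaces $Y^{1/p}$.

Hypotheses of the form (FS) and (AS) remain standard; see for example [LZ]. Recent work on $\mathbb R^n$ relates them. For a ball Banach function space, the vector-valued inequality is equivalent to boundedness of $M$ on both the space and its associate [SIN]. For $s$-concave Banach function spaces, boundedness on the space implies boundedness on the associate [L]. All these results require $M$ to be bounded on some $Y^{1/p}$.

For the particular lattices $L^p(v)$ on $\mathbb R^n$, Strömberg and Torchinsky [ST] treat doubling weights. I know of no earlier necessary and sufficient condition for general $Y$, even on $\mathbb R^n$.

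### 1.3. New results

By Lemma 2.1, there is a metric $d$ with $d^{1/\eta}\approx\rho$. Using the balls $B(y,s)$ of $d^{1/\eta}$, define
$$E_sg(y)=\operatorname*{ess\,inf}_{B(y,s)}|g|,\qquad \mathcal A_tg(x)=\sup_{B\ni x}\operatorname{avg}_B E_{tr_B}g\quad(0<t\le1).$$
Here $r_B$ is the radius of $B$ and $\operatorname{avg}_B$ is the $\mu$-average. The index of $Y$ is
$$\alpha(Y)=\inf\{\kappa>0:\ \|\mathcal A_tg\|_Y\le C_\kappa t^{-\kappa}\|g\|_Y\text{ for all }g\in Y,\ 0<t\le1\},$$
with $\inf\emptyset=\infty$.

For finite $q$ we also need an inequality of the type used in [ST] and [GK]:
$$\Big\|\sum_i|a_i|\Big\|_Y\le C\Lambda_\theta\quad\text{for every $q$-family.}\tag{$\mathrm S_{q,\theta}$}$$
It holds automatically for $q=\infty$.

Call $X$ *uniformly perfect* if, for some $c>0$, no annulus $B(x,r)\setminus B(x,cr)$ is empty. These are the spaces with reverse doubling. They include all connected $X$.

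**Theorem A.** *Assume $1\notin Y$. Let $\beta,\gamma\in(0,\eta)$, $\nu>0$ and $0<\theta\le1$, and consider:*

- (a) $\alpha(Y)<\beta$;
- (b) $H_Y^+=H_Y^*\ne\{0\}$;
- (c) $H_Y^\nu=H_Y^*\ne\{0\}$;
- (d) $H_Y^{\infty,\theta}=H_Y^*$.

*On every $X$, (a) implies (b), (c) and (d). For $1<q<\infty$, (a) and $(\mathrm S_{q,\theta})$ imply $H_Y^{q,\theta}=H_Y^*$.*

*If $X$ is uniformly perfect, then (a)–(d) are equivalent, and $H_Y^{q,\theta}=H_Y^*$ holds if and only if (a) and $(\mathrm S_{q,\theta})$ hold.*

The implications from (a) to (b) and (c) do not use $1\notin Y$.

Let $\mathcal L_{q',\theta}$ be the space, modulo constants, of functions $b$ integrable on balls for which
$$\sum_i\lambda_i\mu(D_i)\big(\operatorname{avg}_{D_i}|b-\operatorname{avg}_{D_i}b|^{q'}\big)^{1/q'}\le C\Lambda_\theta$$
for all finite systems $(\lambda_i,D_i)$. Its norm is the least such $C$.

**Theorem B.** *Let $X$ be arbitrary and $1<q\le\infty$. Assume $1\notin Y$, $\alpha(Y)<\beta$, $(\mathrm S_{q,\theta})$, and that $Y$ has an absolutely continuous quasi-norm. Then the dual of $H_Y^*$ is $\mathcal L_{q',\theta}$. The pairing is $\int fb\,d\mu$ on the dense subspace $\mathcal C$ of bounded functions with bounded support and integral zero.*

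**Corollary C.**

1. *If $M$ is bounded on $Y^{1/p}$ for some $p\le1$, then $\alpha(Y)\le\omega(1/p-1)$.*
2. *Under (FS), $1\notin Y$, and replacing $D_i^\sharp$ by $D_i$ gives an equivalent size. So the atomic and duality theorems of [YHYY] hold for $q=\infty$ without (AS), for all $\theta\le1$, all $\gamma\in(0,\eta)$, and $\omega(1/\min(p_-,1)-1)<\beta<\eta$. Their cases $q<\infty$ also follow from Theorems A and B.*
3. *If $\rho$ is a geodesic metric and $1\notin Y$, then (a)–(d) remain equivalent with $D_i$ in place of $D_i^\sharp$.*

Section 8 gives lattices covered by Theorem A for which (FS) fails, including one for which $M$ is bounded on no $Y^{1/p}$.

## 2. Preliminaries

**Lemma 2.1.** *There is a metric $d$ with $c_1\rho^\eta\le d\le\rho^\eta$.*

*Proof.* Let $d(x,y)$ be the supremum of $|u(x)-u(y)|$ over all $u$ satisfying $|u(z)-u(z')|\le\rho(z,z')^\eta$ for all $z,z'$. Then $d$ satisfies the triangle inequality and $d\le\rho^\eta$.

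Let $R=\rho(x,y)>0$ and $u=P_k\mathbf 1_{B_\rho(x,R/(2A_0))}$, where $\delta^k$ is comparable to a sufficiently small fixed multiple of $R$. The kernel bounds give $|u(x)-1|\le1/4$ and $|u(y)|\le1/4$. They also give $|u(z)-u(z')|\lesssim(\rho(z,z')/R)^\eta$ for all $z,z'$. Hence $d(x,y)\gtrsim R^\eta$. ∎

Replace $\rho$ by $\rho^\eta$, keeping the sets $D^\sharp$. This divides $\beta,\gamma,\eta,\omega,\alpha(Y)$ by $\eta$ and, with $\delta^\eta,\nu^\eta$ in place of $\delta,\nu$, changes none of the spaces. So **in the proofs we assume $\eta=1$**, and $0<\beta,\gamma<1$.

The letter $B$ now denotes $d$-balls, and $V_r(x)=\mu(B(x,r))$. The bounds on kernels and test functions may be written with $d$. We have $D^\sharp=\tau D$ for a fixed $\tau$. For $D=B_\rho(z,r)$,
$$B(z,c_1r)\subset D\subset B(z,r),\qquad B_\rho(y,r)\subset D^\sharp\quad(y\in D).\tag{2.1}$$

Let $\mathrm{Lip}_b$ be the space of Lipschitz functions with bounded support. Let $\mathcal F(B)$ consist of the $\phi\in\mathrm{Lip}_b$ vanishing off $B$ with
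$$\|\phi\|_{L^\infty}+r_B^\beta[\phi]_{C^\beta}\le1/\mu(B).$$
The function
$$f^\circ(x)=\sup_{B\ni x}\sup_{\phi\in\mathcal F(B)}|\langle f,\phi\rangle|$$
is lower semicontinuous.

Put $m_0=2\omega+3$ and $w_{x,r}(y)=V_r(x)^{-1}(1+d(x,y)/r)^{-m_0}$. Doubling gives $\int w_{x,r}\lesssim1$ and
$$w_{x,r}(y)\lesssim(r/R)^2w_{x,R}(y)\quad\text{if }r\le R\le4(r+d(x,y)).\tag{2.2}$$
For fixed $x,r$, write $w=w_{x,r}$ and define
$$|u|_0=\sup\frac{|u|}{w},\qquad |u|_\kappa=|u|_0+\sup_{0<d(y,y')\le r}\frac{|u(y)-u(y')|}{w(y)(d(y,y')/r)^\kappa}\quad(0<\kappa\le1).$$

**Lemma 2.2.**

1. *$\mathrm{Lip}_b$ is dense in $\mathcal G_0$. Every $h\in\mathrm{Lip}_b$ with $\|h\|_{\mathcal G(x,r)}\le1$ is a finite sum $C\sum_{k\ge0}2^{-k\gamma}\phi_k$ with $\phi_k\in\mathcal F(B(x,2^{k+1}r))$. Moreover $f^*\approx f^\circ$.*
2. *If $|u|_1<\infty$, then $u\in\mathcal G_0$ and $\|u\|_{\mathcal G(x,r)}\lesssim|u|_\beta$.*
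3. *Fix $\zeta\in(0,1)$ and let $A\le A'$. If $|u_k|_0\le A\zeta^{k\beta}$ and $|u_k|_1\le A'\zeta^{k(\beta-1)}$, then $|\sum_{k=0}^Ku_k|_\beta\lesssim A^{1-\beta}(A')^\beta$, uniformly in $K$.*

*Proof.* (1) Let $\chi_R$ be a $(1/R)$-Lipschitz cutoff, equal to $1$ on $B(x,R)$ and vanishing off $B(x,2R)$. If $h$ is a test function with exponents $(1,1)$, then $\chi_Rh\in\mathrm{Lip}_b$ and $\|h-\chi_Rh\|_{\mathcal G(x,1)}=O(R^{\gamma-1})$. This proves density. The pieces $\chi_rh$ and $(\chi_{2^kr}-\chi_{2^{k-1}r})h$ give the decomposition, and hence $f^*\lesssim f^\circ$. Conversely, $\mathcal F(B)$ is uniformly bounded in $\mathcal G(x,r_B)$ for $x\in B$.

(2) With $R=r+d(x,y)$ we have $w(y)\lesssim(r/R)^2/V_R(x)$. Use the Hölder bound when $d(y,y')\le r$, and the size bound when $r<d(y,y')\le R/2$. This works for the exponents $(1,1)$ and for $(\beta,\gamma)$.

(3) For $t=d(y,y')/r$, summing two geometric series gives
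$$\sum_k\min(A\zeta^{k\beta},A'\zeta^{k(\beta-1)}t)\lesssim A^{1-\beta}(A't)^\beta.$$
Also $|\sum u_k|_0\lesssim A$. ∎

## 3. The index and a maximal operator

The function $E_sg(y)$ is upper semicontinuous in $(y,s)$ and nonincreasing in $s$. Define
$$I_rg(y)=\int_0^rE_sg(y)\Big(\frac sr\Big)^\beta\frac{ds}s,\qquad \mathcal Ng(x)=\sup_{B\ni x}\operatorname{avg}_BI_{r_B}g.$$
The operators $\mathcal A_t$ and $\mathcal N$ are monotone and positively homogeneous. The next proof follows the pattern of the Lorentz–Shimogaki theorem and its extension in [LP].

**Proposition 3.1.** *$\mathcal N$ is bounded on $Y$ if and only if $\alpha(Y)<\beta$.*

*Proof.* Monotonicity in $s$ gives
$$t^\beta\mathcal A_tg\lesssim\mathcal Ng\lesssim\sum_{k\ge1}2^{-k\beta}\mathcal A_{2^{-k}}g.\tag{3.1}$$
If $\alpha(Y)<\beta$, the quasi-norms of the terms on the right decay geometrically. The Aoki–Rolewicz theorem and the Fatou property then bound $\mathcal N$.

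Conversely, let $0<t\le u\le1$ and let $B$ have radius $r$. For every $y$,
$$E_{ur}(\mathcal A_{t/u}g)(y)\ge\operatorname{avg}_{B(y,ur)}E_{tr}g.$$
Averaging over $y\in2B$, and using Fubini's theorem and doubling, we get
$$\operatorname{avg}_{2B}E_{ur}(\mathcal A_{t/u}g)\gtrsim\operatorname{avg}_BE_{tr}g.\tag{3.2}$$
Let $n(t)$ be the operator quasi-norm of $\mathcal A_t$ on $Y$. It is nonincreasing, and it is finite by (3.1). By (3.2),
$$n(t)\le C_0\,n(u/2)\,n(t/u).$$

Now insert $\mathcal Ng\gtrsim(t/u)^\beta\mathcal A_{t/u}g$ in (3.2) and integrate against $u^\beta\,du/u$ over $[t,1]$. This gives
$$\mathcal N(\mathcal Ng)\gtrsim t^\beta\log(1/t)\,\mathcal A_tg.$$
Thus $t^\beta n(t)\to0$ as $t\to0$. We can therefore choose $u<1$ and $\kappa\in(0,\beta)$ with $C_0n(u/2)\le u^{-\kappa}$. Then $n(u^k)\le u^{-k\kappa}n(1)$ for all $k$, so $\alpha(Y)\le\kappa$. ∎

## 4. The radial maximal function

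**Proposition 4.1.** *For every $f\in\mathcal G_0'$ we have $f^*\lesssim\mathcal N(\mathcal M^+f)$ pointwise.*

The idea of sampling at points where the maximal function is nearly minimal is due to Uchiyama [U]; see also [HHLLYY].

*Proof.* Put $h=\mathcal M^+f$. Fix $x$ and $r=\delta^l$, and let
$$\Gamma=\sup\{|\langle f,u\rangle|:|u|_1<\infty,\ |u|_\beta\le1\}.$$
By Lemma 2.2(2), $\Gamma<\infty$. If $x\in B$ and $\delta r<r_B\le r$, then $\mathcal F(B)$ is uniformly bounded in $|\cdot|_\beta$. So it suffices to show $\Gamma\lesssim\mathcal Nh(x)$.

*Step 1: smoothing.* For $k\ge0$ let $S_ku(z)=\int P_{l+k}(y,z)u(y)\,d\mu(y)$. For $\kappa\in\{0,\beta,1\}$ we claim
$$|u-S_ku|_0\lesssim\delta^{k\kappa}|u|_\kappa,\qquad|S_ku|_1\lesssim\delta^{k(\kappa-1)}|u|_\kappa.\tag{4.1}$$
Indeed, for all $y,z$,
$$|u(y)-u(z)|\lesssim|u|_\kappa\,w(z)\,(d(y,z)/r)^\kappa(1+d(y,z)/r)^{m_0}.$$
Integrating against $|P_{l+k}(y,z)|$ proves the first estimate. For the second, when $d(z,z')\le\delta^kr$, use
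$$S_ku(z)-S_ku(z')=\int[P_{l+k}(y,z)-P_{l+k}(y,z')]\,[u(y)-u(z)]\,d\mu(y).$$
When $\delta^kr<d(z,z')\le r$, the first estimate bounds this difference by $C|u|_\kappa w(z)(d(z,z')/r)^\kappa$, which suffices.

*Step 2: splitting into scales.* Let $|u|_\beta\le1$ and $|u|_1<\infty$. Choose $K\ge1$ with $|u|_1\le\delta^{K(\beta-1)}$. Write $u=\sum_{k=0}^Ku_k$, where
$$u_0=S_0u,\qquad u_k=S_ku-S_{k-1}u\quad(0<k<K),\qquad u_K=u-S_{K-1}u.$$
By (4.1), $|u_k|_0\lesssim\delta^{k\beta}$ and $|u_k|_1\lesssim\delta^{k(\beta-1)}$.

For $N\ge1$ put $e_k=u_k-S_{k+N}u_k$. Then (4.1) with $\kappa=1$ gives
$$|e_k|_0\lesssim\delta^N\delta^{k\beta},\qquad|e_k|_1\lesssim\delta^{k(\beta-1)}.\tag{4.2}$$

*Step 3: sampling.* Let $0<\varepsilon<1/2$ and $\sigma>0$. For given $k$, put $s=\delta^{k+N}r$ and $P=P_{l+k+N}$. Partition $X$ into countably many nonempty Borel sets $Q$ of diameter at most $\varepsilon s$. In $\bigcup_{y\in Q}B(y,\varepsilon s)$, choose a point $y_Q$ where $|Pf|$ is within $\sigma$ of its infimum over this union. For $y\in Q$ we then have
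$$d(y,y_Q)\le2\varepsilon s,\qquad|Pf(y_Q)|\le E_{\varepsilon s}h(y)+\sigma.$$

Let $v_k=\sum_Q(\int_Qu_k)P(y_Q,\cdot)$. This series converges absolutely in $\mathcal G_0$, because
$$\|P(y,\cdot)\|_{\mathcal G(x,r)}\le C_{k,N}(1+d(x,y)/r)^{\omega+2}$$
and the right side is integrable against $w$. Hence
$$|\langle f,v_k\rangle|\lesssim\delta^{k\beta}\Big(\sigma+\int w\,E_{\varepsilon\delta^{k+N}r}h\Big).\tag{4.3}$$

Put $e_k'=S_{k+N}u_k-v_k$. Regularity of $P$ in its first variable gives $|e_k'|_0\lesssim\varepsilon\delta^{k\beta}$. Its size and its regularity in the second variable give $|e_k'|_1\lesssim\delta^{-N}\delta^{k(\beta-1)}$.

*Step 4: absorption.* The function $e=u-\sum v_k=\sum(e_k+e_k')$ has $|e|_1<\infty$. By (4.2) and Lemma 2.2(3),
$$|e|_\beta\le C\delta^{N(1-\beta)}+C\varepsilon^{1-\beta}\delta^{-N\beta}.$$
Choose $N$ and then $\varepsilon$ so that this is at most $1/2$. These choices are independent of $f,u,x,r,\sigma$. Summing (4.3) and letting $\sigma\to0$ gives
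$$\Gamma\le\tfrac12\Gamma+C\int w\,I_rh.$$
Finally, $I_rh\le2^{m\beta}I_{2^mr}h$, so
$$\int w\,I_rh\lesssim\sum_{m\ge0}2^{-2m}\operatorname{avg}_{B(x,2^mr)}I_rh\lesssim\mathcal Nh(x).\qquad∎$$

## 5. Atoms

**Proposition 5.1.** *Suppose that $\mathcal N$ is bounded on $Y$ and $(\mathrm S_{q,\theta})$ holds. For an atomic $q$-family of finite size, $f=\sum a_i$ converges unconditionally in $\mathcal G_0'$, and $\|f^*\|_Y\lesssim\Lambda_\theta$.*

*Proof.* Write $D_i=B_\rho(z_i,r_i)$ and $g=\sum\lambda_i\mathbf 1_{D_i}$, and put
$$R(x)=\sup_{B\ni x}\sup_{\phi\in\mathcal F(B)}\sum_i\Big|\int a_i\phi\Big|.$$
Let $c_2=c_1/(2\tau)$. Fix $B\ni x$ of radius $r$ and $\phi\in\mathcal F(B)$. Only balls $D_i$ meeting $B$ contribute.

*Small balls: $c_2r_i\le2r$.* These lie in a fixed dilate $CB$. By cancellation,
$$\Big|\int a_i\phi\Big|\le\lambda_i\Big(\frac{r_i}r\Big)^\beta\frac{\mu(D_i)}{\mu(B)}.$$
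By (2.1),
$$E_sg(y)\ge\sum_i\lambda_i\mathbf 1_{B(z_i,c_1r_i/2)}(y)\,\mathbf 1_{\{s\le c_1r_i/2\}}.$$
Integrating in $s$ and $y$ shows that the small balls contribute at most a constant times $\operatorname{avg}_{CB}I_{Cr}g\le\mathcal Ng(x)$.

*Large balls: $c_2r_i>2r$.* Here $|\int a_i\phi|\lesssim Ma_i(x)$ and $d(x,D_i)<c_2r_i$. Take a maximal $c_2r_i$-separated subset $\{z_{i,m}\}_m$ of $D_i$. Its cardinality is bounded independently of $i$. The balls $D_{i,m}=B_\rho(z_{i,m},r_i/\tau)$ cover $\{d(\cdot,D_i)<c_2r_i\}$, and $D_{i,m}^\sharp\subset D_i^\sharp$ by (2.1).

Altogether,
$$R\lesssim\mathcal Ng+\sum_m\sum_i(Ma_i)\mathbf 1_{D_{i,m}}.\tag{5.1}$$
Since $\|Ma_i\|_{L^q}\lesssim\lambda_i\mu(D_{i,m})^{1/q}$, we may apply $(\mathrm S_{q,\theta})$ for each of the boundedly many $m$. This gives $\|R\|_Y\lesssim\Lambda_\theta$.

In particular $R(x)<\infty$ for some $x$. Lemma 2.2(1) gives $\sum_i|\int a_ih|\lesssim R(x)\|h\|_{\mathcal G(x,1)}$ for $h\in\mathrm{Lip}_b$. By density and Fatou's lemma, this holds for all $h\in\mathcal G_0$. Thus the series converges, and $f^\circ\le R$. ∎

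The next proof is a version of the level-set construction of Latter [La] and Macías–Segovia [MS]. It needs neither a dense subspace of $H_Y^*$ nor level sets of finite measure.

**Proposition 5.2.** *Suppose that $1\notin Y$ and $\mathcal N$ is bounded on $Y$. Let $f\in H_Y^*$, $F=f^\circ$ and $U_j=\{F>2^j\}$. Then $f=\sum_{j\in\mathbb Z}\sum_ia_{j,i}$ in $\mathcal G_0'$, where for suitable $\rho$-balls $D_{j,i}$*
$$\int a_{j,i}=0,\qquad|a_{j,i}|\lesssim2^j\mathbf 1_{D_{j,i}},\qquad\sum_i\mathbf 1_{D_{j,i}^\sharp}\lesssim\mathbf 1_{U_j}.\tag{5.2}$$
*In particular, $\sum_{j,i}2^{j\theta}\mathbf 1_{D^\sharp_{j,i}}\lesssim F^\theta$.*

*Proof.* Each $U_j$ is open, and $U_j\ne X$ because $1\notin Y$. Put $t_j=d(\cdot,X\setminus U_j)$, so that $t_{j+1}\le t_j$. We have $\sum_j2^j\mathbf 1_{\{s\le t_j(y)\}}\le2E_sF(y)$, and therefore
$$\sum_j2^j\min(1,t_j/r)^\beta\lesssim I_rF.$$
Now $\mathcal NF<\infty$ a.e., and $t_0$ is bounded on balls. It follows that, for every ball $B$,
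$$2^j\int_Bt_j\longrightarrow0\quad(j\to\infty).\tag{5.3}$$

*Step 1: partitions of unity.* Fix a small $\varepsilon>0$. The Whitney covering lemma gives balls $B_{j,i}=B(x_{j,i},r_{j,i})$, with $r_{j,i}=\varepsilon t_j(x_{j,i})$, whose halves cover $U_j$. For each $j$ the balls $B(x_{j,i},t_j(x_{j,i})/2)$ have bounded overlap. There are functions $\varphi_{j,i}\ge0$, vanishing off $B_{j,i}$, with $\operatorname{Lip}\varphi_{j,i}\lesssim1/r_{j,i}$ and $\sum_i\varphi_{j,i}=\mathbf 1_{U_j}$.

Put $D_{j,i}=B_\rho(x_{j,i},5r_{j,i}/c_1)\supset5B_{j,i}$. For small $\varepsilon$ we have $D^\sharp_{j,i}\subset B(x_{j,i},t_j(x_{j,i})/2)$. This gives the last property in (5.2).

Let $0<\sigma\le1$. Take a partition of unity $\{\chi_m\}$ on $X$, subordinate to boundedly overlapping balls of radius $\sigma$, with $\operatorname{Lip}\chi_m\lesssim1/\sigma$. Let $\Pi_j$ be the partition of unity consisting of:

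- the functions $\varphi_{j,i}$ with $r_{j,i}>\sigma$;
- the nonzero functions $\chi_m\,(1-\sum_{i:\,r_{j,i}>\sigma}\varphi_{j,i})$, which we call *auxiliary*.

Each $\varphi\in\Pi_j$ has an associated ball $B_\varphi$ of radius $r_\varphi$, equal to $r_{j,i}$ or $\sigma$. These balls have bounded overlap, and only finitely many meet any bounded set. Moreover,
$$\operatorname{Lip}\varphi\lesssim1/r_\varphi,\qquad r_\varphi\approx\sigma+t_j\ \text{ on }B_\varphi.$$
So a fixed dilate of $B_\varphi$ meets $X\setminus U_j$. For Lipschitz $u$ vanishing off $B_\varphi$, this yields
$$|\langle f,u\rangle|\lesssim2^j\mu(B_\varphi)\big(\|u\|_{L^\infty}+r_\varphi\operatorname{Lip}u\big).\tag{5.4}$$

*Step 2: telescoping.* Put $e_\varphi=\mathbf 1_{B_\varphi}/\mu(B_\varphi)$ and
$$f_j=\sum_{\varphi\in\Pi_j}\langle f,\varphi\rangle e_\varphi,\qquad a_\varphi=\sum_{\psi\in\Pi_{j+1}}\langle f,\varphi\psi\rangle(e_\psi-e_\varphi)\quad(\varphi\in\Pi_j).$$
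Then $|f_j|\lesssim2^j$, $\int a_\varphi=0$, and $f_{j+1}-f_j=\sum_{\varphi\in\Pi_j}a_\varphi$.

If $\varphi\psi\ne0$, then $r_\psi\lesssim r_\varphi$, since $t_{j+1}\le t_j$. So (5.4) at level $j+1$ gives $|\langle f,\varphi\psi\rangle|\lesssim2^j\mu(B_\psi)$. By bounded overlap, $|a_\varphi|\lesssim2^j\mathbf 1_{CB_\varphi}$.

Suppose $\varphi=\varphi_{j,i}$ and $\varphi\psi\neq0$. Either $r_\psi=\sigma<r_\varphi$, or $r_\psi\le r_\varphi+\varepsilon(r_\varphi+r_\psi)$. In both cases $r_\psi\le2r_\varphi$, so $a_\varphi$ vanishes off $5B_{j,i}$.

Choose a sequence $\sigma\to0$ along which every $a_{\varphi_{j,i}}$ converges weak-$*$ in $L^\infty$. The limits $a_{j,i}$ satisfy (5.2). By Proposition 5.1, their sum converges in $\mathcal G_0'$.

*Step 3: the sum is $f$.* Fix $\phi\in\mathrm{Lip}_b$ and $J\ge1$. By (5.4),
$$|\langle f-f_J,\phi\rangle|=\Big|\sum_{\varphi\in\Pi_J}\big\langle f,\varphi(\phi-\operatorname{avg}_{B_\varphi}\phi)\big\rangle\Big|\le C_\phi2^J\int_{B^*}(\sigma+t_J).$$
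Here the ball $B^*$ is independent of $J$ and $\sigma$, because $t_J\le t_0$. Also $|\int f_{-J}\phi|\le C_\phi2^{-J}$.

For $\varphi\in\Pi_j$, cancellation gives $|\int a_\varphi\phi|\le C_\phi2^jr_\varphi\mu(B_\varphi)$. For fixed $j$, the contributing balls lie in a bounded set independent of $\sigma$. So the auxiliary terms contribute $O(\sigma)$, and dominated convergence applies to the sum of the other terms. Letting $\sigma\to0$, we obtain
$$\Big|\langle f,\phi\rangle-\sum_{j=-J}^{J-1}\sum_i\int a_{j,i}\phi\Big|\le C_\phi\Big(2^J\int_{B^*}t_J+2^{-J}\Big).$$
Now use (5.3) and the density of $\mathrm{Lip}_b$. ∎

Propositions 3.1, 4.1, 5.1 and 5.2 prove all the sufficiency statements of Theorem A. The space $H_Y^*$ is nonzero because it contains the bounded atoms.

## 6. Necessity

In this section $X$ is uniformly perfect. For each $s\in2^{\mathbb Z}$ fix a maximal $2s$-separated set $Z_s$. Call the balls $B=B(z_B,s)$, $z_B\in Z_s$, *net balls*. The net balls of a given radius are disjoint, and their doubles cover $X$.

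By uniform perfectness, every ball contains two disjoint balls of comparable radius. Combining tent functions on these gives, for each net ball $B$, a real function $\psi_B$ with
$$|\psi_B|\le\mathbf 1_B,\qquad\operatorname{Lip}\psi_B\lesssim1/r_B,\qquad\int\psi_B=0,\qquad\int\psi_B^2\gtrsim\mu(B).$$
For nonnegative coefficients $\lambda=(\lambda_B)$ define
$$T_\lambda(x)=\sup_{r>0}\sum_{r_B\le r}\lambda_B\Big(\frac{r_B}r\Big)^\beta\int_Bw_{x,r}.$$
If $\lambda$ is finitely supported, then (2.2) with $R=r+d(x,z_B)$ gives
$$T_\lambda(x)\le C_\lambda W(x),\qquad W(x):=\frac{(1+d(x_0,x))^{-\beta}}{V_{1+d(x_0,x)}(x_0)}.\tag{6.1}$$

**Lemma 6.1.** *There is an integer $L\ge1$ with the following property. Let $\lambda$ be finitely supported on net balls with radii in $\Sigma=\{2^{l+Lk}:k\in\mathbb Z\}$, for some $l\in\mathbb Z$. Then $f=\sum\lambda_B\psi_B$ satisfies $T_\lambda\lesssim f^*$, uniformly in $\lambda$.*

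*Proof.* Let $T^\Sigma$ be defined like $T_\lambda$, with $r$ restricted to $\Sigma$. It is finite, and $T_\lambda\le C_LT^\Sigma$. The constants below do not depend on $L$.

Fix $x$ and $r\in\Sigma$, and put $w=w_{x,r}$. Define
$$\Phi=\sum_{s\in\Sigma,\ s\le r}\Phi_s,\qquad\Phi_s=(s/r)^\beta\sum_{r_B=s,\ \lambda_B>0}w(z_B)\psi_B.$$
By disjointness, $|\Phi_s|_0\lesssim(s/r)^\beta$ and $|\Phi_s|_1\lesssim(s/r)^{\beta-1}$. Lemma 2.2 gives $|\int f\Phi|\lesssim f^*(x)$.

Suppose $\lambda_B>0$ and $t=r_B\le r$. Put $b=(t/r)^\beta\int_Bw$. Then $\int\psi_B\Phi_t\ge cb$. The size of $\Phi_s$ for $s<t$, and the cancellation of $\psi_B$ for $s>t$, give
$$\Big|\int\psi_B\Phi_s\Big|\lesssim\begin{cases}(s/t)^\beta\,b,&s<t,\\(t/s)^{1-\beta}\,b,&s>t.\end{cases}$$
For large $L$ it follows that $\int\psi_B\Phi\ge cb/2$.

Now suppose $t=r_B>r$. A net ball $B'$ of radius $s\le r$ that meets $B$ lies in $3B$, and $|\int\psi_B\psi_{B'}|\lesssim(s/t)\mu(B')$. Therefore
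$$\Big|\int\psi_B\Phi\Big|\lesssim\frac rt\int_{3B}w_{x,r}\lesssim\frac rt\int_Bw_{x,t}.$$
For the last inequality, if $d(x,z_B)\le6t$, use $\int w_{x,r}\lesssim1\lesssim\int_Bw_{x,t}$. Otherwise use (2.2). So the balls of radius $t$ contribute at most $C(r/t)T^\Sigma(x)$ to $|\int f\Phi|$.

Summing over $t\in\Sigma$ with $t\ge2^Lr$, and taking the supremum over $r\in\Sigma$, we get
$$\tfrac c2\,T^\Sigma(x)\le Cf^*(x)+C2^{-L}T^\Sigma(x).$$
For large $L$ the last term can be absorbed. ∎

### A family attached to $g\in Y$

Let $U_j$ be the union of all balls on which $|g|>2^j$ a.e. Since $X$ is separable, $|g|>2^j$ a.e. on $U_j$. Thus $U_j\ne X$, and
$$\sum_j2^{j\theta}\mathbf 1_{U_j}\lesssim|g|^\theta\quad\text{a.e.}\tag{6.2}$$
Put $t_j=d(\cdot,X\setminus U_j)$. For $0<\varepsilon\le c_1/(10\tau)$, let $\mathcal W_j$ be the set of net balls with
$$\varepsilon t_j(z_B)/8\le r_B\le\varepsilon t_j(z_B).$$
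Put $D_B=B_\rho(z_B,r_B/c_1)\supset B$. If $B\in\mathcal W_j$, then $D_B^\sharp\subset U_j$ and $r_B\approx\varepsilon t_j$ on $D_B^\sharp$. Only boundedly many radii therefore occur at each point. So, uniformly in $\varepsilon$,
$$\sum_{B\in\mathcal W_j}\mathbf 1_{D_B^\sharp}\lesssim\mathbf 1_{U_j}.\tag{6.3}$$

Let $\mathcal I=\{(j,B):B\in\mathcal W_j\}$. For $\mathcal J\subset\mathcal I$, write $T_{\mathcal J}$ for $T_\lambda$ with $\lambda_B=\sum_{j:(j,B)\in\mathcal J}2^j$. We claim that
$$\mathcal Ng\lesssim|g|+\varepsilon^{-\beta}T_{\mathcal I}\quad\text{a.e.}\tag{6.4}$$
If $E_sg(y)>2^j$, then $s\le t_j(y)$. Hence $I_rg\lesssim\sum_j2^j\min(1,t_j/r)^\beta$. Average this over a ball $B_0\ni x$ of radius $r$. By (6.2), the indices $j$ with $x\in U_j$ contribute at most $C|g(x)|$.

If $x\notin U_j$, then $t_j\le2r$ on $B_0$. Every $y\in B_0\cap U_j$ lies in the double of a net ball $B$ with $\varepsilon t_j(y)/4<r_B\le\varepsilon t_j(y)/2$. This ball belongs to $\mathcal W_j$, has $r_B\le r$, and lies in $4B_0$, where $w_{x,r}\gtrsim1/\mu(B_0)$. Therefore
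$$\operatorname{avg}_{B_0}(t_j/r)^\beta\lesssim\varepsilon^{-\beta}\sum_{B\in\mathcal W_j,\ r_B\le r}(r_B/r)^\beta\int_Bw_{x,r}.$$
This proves (6.4).

Split $\mathcal I$ into $L$ classes according to $\log_2r_B$ modulo $L$. By (6.4), the Fatou property and Proposition 3.1, statement (a) follows once we prove
$$\|T_{\mathcal J}\|_Y\lesssim\|g\|_Y\tag{6.5}$$
for all finite subsets $\mathcal J$ of a single class, with some $\varepsilon$ independent of $g$. For such $\mathcal J$ put $f=\sum_{(j,B)\in\mathcal J}2^j\psi_B$. Lemma 6.1 gives $T_{\mathcal J}\lesssim f^*$.

### An atomic characterization implies (a) and $(\mathrm S_{q,\theta})$

Suppose $H_Y^{q,\theta}=H_Y^*$, where $1<q\le\infty$. By (6.2) and (6.3), $f$ is the sum of an atomic $q$-family of size at most $C\|g\|_Y$. This proves (6.5).

Next take any finite $q$-family. Since $\mu$ is nonatomic, Lyapunov's convexity theorem gives a measurable $\xi:X\to\{-1,1\}$ with $\int\xi|a_i|=0$ for all $i$. The functions $\xi|a_i|$ form an atomic family of the same size. By Lebesgue differentiation, their sum $u$ satisfies $\sum|a_i|=|u|\lesssim u^*$ a.e. This proves $(\mathrm S_{q,\theta})$ for finite families. The Fatou property gives the general case.

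### A maximal characterization implies (a)

Clearly (b) implies (c). Assume (c). We first show, with a constant independent of $\varepsilon$, that
$$\mathcal M_\nu f\lesssim|g|+\varepsilon^{1-\beta}T_{\mathcal J}\quad\text{a.e.}\tag{6.6}$$
Let $r=\delta^k$ and $\rho(x,x')<\nu r$. By (6.2) and (6.3), the terms of $f$ with $x\in U_j$ contribute at most $C|g(x)|$ to $|P_kf(x')|$.

Let $x\notin U_j$ and $B\in\mathcal W_j$, so that $r_B\le\varepsilon d(x,z_B)$. Let $m\ge0$ be the least integer with $d(x,z_B)\le R:=2^mr$. Use cancellation if $r_B\le r$ and the size bound otherwise. Together with (2.2) and $r_B\le\varepsilon R$, this gives
$$|P_k\psi_B(x')|\lesssim\frac{r_B}r\int_Bw_{x,r}\lesssim2^{-m}\varepsilon^{1-\beta}\Big(\frac{r_B}R\Big)^\beta\int_Bw_{x,R}.$$
The terms with a given $m$ thus contribute at most $C2^{-m}\varepsilon^{1-\beta}T_{\mathcal J}(x)$. This proves (6.6).

By (c) there is a nonzero $f_0\in H_Y^*$. Choose $\phi\in\mathrm{Lip}_b$ with $\langle f_0,\phi\rangle\ne0$. For constants $c,C$ depending on $\phi$, and every $x$,
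$$cW(x)\phi\in\mathcal F\big(B(x_0,C(1+d(x_0,x)))\big).$$
So $W$ is bounded by a multiple of $f_0^\circ$, and $W\in Y$. By (6.1), $\|T_{\mathcal J}\|_Y<\infty$. Finally, (c) and (6.6) give
$$\|T_{\mathcal J}\|_Y\lesssim\|f^*\|_Y\lesssim\|\mathcal M_\nu f\|_Y\lesssim\|g\|_Y+\varepsilon^{1-\beta}\|T_{\mathcal J}\|_Y.$$
For small $\varepsilon$ this yields (6.5). Theorem A is proved. ∎

## 7. Proof of Theorem B

Absolute continuity gives dominated convergence in $Y$: if $g_k\to0$ a.e. and $|g_k|\le g\in Y$, then $\|g_k\|_Y\to0$ [YHYY, Lemma 6.3]. Apply this, with Proposition 5.1, to the tails of the series in Proposition 5.2. It follows that $\mathcal C$ is dense in $H_Y^*$.

**Every $b\in\mathcal L_{q',\theta}$ defines a bounded functional.** Let $0\ne f\in\mathcal C$ vanish off $B(x_0,R_0)$. The function $F=f^\circ$ is bounded and positive. It tends to zero at infinity, since $\mu(X)=\infty$. The series in Proposition 5.2 converges boundedly a.e., so its pointwise sum is $f$.

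Choose $J$ so large that $R=\sup_{U_{-J}}d(x_0,\cdot)$, which is finite, exceeds $4R_0$. Put $D=B_\rho(x_0,2R/c_1)$. The sum of the terms with $j\ge-J$ vanishes off $U_{-J}\subset D$ and has integral zero. Hence $a=\sum_{j<-J}\sum_ia_{j,i}$ also vanishes off $D$ and has integral zero. Moreover $|a|\lesssim2^{-J}$.

Choose $x\in U_{-J}$ with $d(x_0,x)>R/2$. There are $B\ni x$ and $\phi\in\mathcal F(B)$ with $|\int f\phi|>2^{-J}$. Since $B$ meets $B(x_0,R_0)$, we have $r_B\ge R/8$, and so $D^\sharp\subset CB$. A fixed multiple of $\phi$ belongs to $\mathcal F(CB)$. Thus $F\gtrsim2^{-J}$ on $D^\sharp$.

So $a$ and the $a_{j,i}$ with $j\ge-J$ form an atomic $\infty$-family of size at most $C\|F\|_Y$. Its sum converges boundedly to $f$ on $D$. Termwise integration and Hölder's inequality give
$$\Big|\int fb\Big|\lesssim\|b\|_{\mathcal L_{q',\theta}}\|f\|_{H_Y^*}.$$

**Every bounded functional $\ell$ arises in this way.** Fix a ball $D_0$. For bounded measurable $E$ put
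$$f_E=\mathbf 1_E-\frac{\mu(E)}{\mu(D_0)}\mathbf 1_{D_0}.$$
Let $D\supset D_0$ be a $\rho$-ball, and let $E_k\subset D$ satisfy $\mu(E_k)\to0$. By the weak $(1,1)$ inequality, $f_{E_k}^\circ\lesssim Mf_{E_k}\to0$ in measure. By (5.1),
$$f_{E_k}^\circ\lesssim\mathcal N\mathbf 1_D+\mathbf 1_{D^\sharp}\in Y.$$
Dominated convergence along subsequences gives $\ell(f_{E_k})\to0$.

So the finitely additive set function $E\mapsto\ell(f_E)$ is an absolutely continuous complex measure on each ball. Its density $b$ satisfies $\ell(f)=\int fb$ for simple $f\in\mathcal C$. By uniform approximation, this holds for all $f\in\mathcal C$. The identity determines $b$ up to a constant.

Given finitely many $(\lambda_i,D_i)$, take bounded functions $\xi_i$ with $\|\xi_i\|_{L^q(D_i)}\le\mu(D_i)^{1/q}$. The functions $a_i=\frac12\lambda_i(\xi_i-\operatorname{avg}_{D_i}\xi_i)\mathbf 1_{D_i}$ form an atomic $q$-family. By Proposition 5.1,
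$$\Big|\sum_i\lambda_i\int_{D_i}(b-\operatorname{avg}_{D_i}b)\,\xi_i\Big|=2\Big|\ell\Big(\sum_ia_i\Big)\Big|\lesssim\|\ell\|\Lambda_\theta.$$
Taking the supremum over the $\xi_i$ gives $\|b\|_{\mathcal L_{q',\theta}}\lesssim\|\ell\|$. ∎

## 8. Comparison with the earlier hypotheses

### Proof of Corollary C

(1) Let $x,y\in B$ and $r=r_B$. By doubling,
$$(E_{tr}g(y))^p\le\operatorname{avg}_{B(y,tr)}|g|^p\lesssim t^{-\omega}M(|g|^p)(x).$$
Also $E_{tr}g\le|g|$ a.e. Writing $E_{tr}g=(E_{tr}g)^{1-p}(E_{tr}g)^p$ and averaging over $B$, we obtain
$$\mathcal A_tg\lesssim t^{-\omega(1/p-1)}M(|g|^p)^{1/p}.$$

(2) Choose increasing concentric balls with $\mu(B_{k+1})\ge2\mu(B_k)$. The sets $B_{k+1}\setminus B_k$ are disjoint, and the maximal functions of their indicators are uniformly bounded below on $B_1$. This contradicts (FS) if $1\in Y$.

Next choose $r>1$ with $\theta/r<p_-$. We have $\lambda_i^\theta\mathbf 1_{D_i^\sharp}\lesssim M(\lambda_i^{\theta/r}\mathbf 1_{D_i})^r$. So (FS) on $Y^{r/\theta}$ shows that the two sizes are equivalent. The assertions for $q=\infty$ now follow from (1) and Theorems A and B.

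Under (AS), [YHYY, Lemma 4.3] gives
$$\Big\|\Big(\sum|a_i|^{\theta_0}\Big)^{1/\theta_0}\Big\|_Y\lesssim\Big\|\Big(\sum\lambda_i^{\theta_0}\mathbf 1_{D_i}\Big)^{1/\theta_0}\Big\|_Y$$
for $q$-families with $q\ge p_0$. This implies $(\mathrm S_{q,\theta})$ for $\theta\le\theta_0$.

(3) Only Proposition 5.1 with $q=\infty$ needs a change, and only for the large balls. If such a ball $D_i$ meets $B$, then moving along a geodesic toward its centre shows that $D_i\cap2B$ contains a ball of radius $cr$. Hence the large balls contribute at most
$$\sum\lambda_i\lesssim\operatorname{avg}_{2B}E_{cr/2}g\lesssim\mathcal Ng(x).$$
So $f^*\lesssim\mathcal N(\sum\lambda_i\mathbf 1_{D_i})$. ∎

### Examples

**1. Lebesgue spaces.** For $p<1$ we have $\alpha(L^p(\mathbb R^n))=n(1/p-1)$. The upper bound follows from Corollary C(1). For the lower bound, test $\mathcal A_t$ on the indicator of a ball of radius $2t$. So the index recovers the classical threshold.

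**2. A lattice without (FS).** Let $Y=L^1(\mathbb R)\cap L^\infty(\mathbb R)$. Corollary C(1) gives $\alpha(Y)=0$, so (b)–(d) hold. The intervals $J_k=[2^{-k},2^{1-k})$, $k\ge1$, are disjoint, while $\sum_k(M\mathbf 1_{J_k})^r$ is essentially unbounded near $0$. So (FS) fails. Condition $(\mathrm S_{q,\theta})$ fails for all finite $q$. Thus $q$-atoms characterize $H_Y^*$ exactly when $q=\infty$.

**3. A lattice without any maximal inequality.** Let $\xi$ be $1$-periodic, with values $-1,2,-1$ on the successive thirds of $[0,1)$. For small $\varepsilon>0$, use truncations of Kahane's classical triadic product:
$$v(x)=\prod_{0\le k<|m|}(1+\varepsilon\xi(3^kx)),\qquad x\in[m,m+1),\ m\in\mathbb Z.$$
Each interval $[m,m+1)$ has $v$-mass $1$. Adjacent triadic intervals of equal length have comparable masses, so $v$ is doubling. However,
$$\int_m^{m+1}\log v=\frac{|m|}3\log\big((1-\varepsilon)^2(1+2\varepsilon)\big)\longrightarrow-\infty.$$
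So $v\notin A_\infty$. For $Y=L^1(v)$, therefore, $M$ is bounded on no $Y^{1/p}$.

Passing to a triadic child multiplies the mass by at least $(1-\varepsilon)/3$. Put $\kappa=-\log_3(1-\varepsilon)$. Cover an interval $B\ni x$ by boundedly overlapping intervals $B'$ of radius $tr_B/2$ centred in $B$. Then $v(B')/v(B)\gtrsim t^{1+\kappa}$. For $p<1$,
$$\operatorname{avg}_BE_{tr_B}g\lesssim t\Big(\sum_{B'}\operatorname*{ess\,inf}_{B'}|g|^p\Big)^{1/p}\lesssim t^{1-(1+\kappa)/p}M_v(|g|^p)(x)^{1/p},$$
where $M_v$ is the maximal operator of the measure $v\,dx$. It is bounded on $L^{1/p}(v)$. Letting $p\uparrow1$ gives $\alpha(Y)\le\kappa$. Theorems A and B apply as soon as $\kappa<\beta$.

**4. A lattice for which every characterization fails.** On $\mathbb R^2$ let $\|g\|_Y=\operatorname*{ess\,sup}_y\int|g(x,y)|\,dx$. The function
$$g=\sum_{k\ge1}4^k\mathbf 1_{[k,k+4^{-k}]\times[4^{-k},2\cdot4^{-k}]}$$
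has norm $1$. For small fixed $t$, we have $\mathcal A_tg\gtrsim4^k$ on $[k,k+4^{-k}]\times[0,4^{-k}]$. Thus $\mathcal A_tg\notin Y$ and $\alpha(Y)=\infty$. By Theorem A, statements (b), (c) and (d) all fail.

**5. The hypothesis $1\notin Y$ cannot be omitted.** Let $X=\mathbb Q_2$ and $Y=L^\infty$. Then $\alpha(Y)=0$ and $1\in H_Y^*$. Indicators of balls are test functions. For an atomic $\infty$-family of finite size, the average of $\sum a_i$ over a ball $B$ is at most $\sum_{D_i\supsetneq B}\lambda_i$ in modulus. This tends to $0$ as $B$ increases to $X$. Hence $1\notin H_Y^{\infty,\theta}$.
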